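\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bc}{\beta_{\mathrm{c}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ket}[1]{|#1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[The quantum interchange model via random clusters]
{The free energy of the mean-field quantum interchange model
via random clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Bj\"ornberg's formulas for the
free energy and the critical temperature of the spin-$S$ interchange
model on the complete graph. No representation theory is used. We show
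that the cycles of a product of random transpositions may be replaced
by the clusters of the graph which the transpositions form. This turns
the model into the classical Potts model with $2S+1$ states, and
explains why the two have the same critical point.
\end{abstract}

\maketitle

\section{Introduction}

The representations of T\'oth~\cite{toth-heis} and of Aizenman and
Nachtergaele~\cite{an} express the partition functions of several
quantum spin systems as expectations. For the interchange model of
spin $S$, which is the Heisenberg ferromagnet if $S=\tfrac12$, one
multiplies random transpositions and averages
$(2S+1)^{\#\mathrm{cycles}}$.

On the complete graph, the free energy was found by
T\'oth~\cite{toth-bec} and Penrose~\cite{penrose} for $S=\tfrac12$,
and by Bj\"ornberg~\cite{bjo} for all $S$, using the characters of the
symmetric group. Bj\"ornberg observed that the resulting critical
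temperature is that of the $(2S+1)$-state Potts model, and suggested
that a deeper connection might lie behind this.

Here we prove the two main theorems of~\cite{bjo} by making that
connection. Draw an edge for each transposition. The key step is that
all but $o(n)$ of the cycles are clusters of the resulting graph,
outside an event too rare to be seen by any exponential weight. With
clusters in place of cycles, the partition function is exactly that of
the Potts model, which is a multinomial sum. Beyond calculus, the only
result we quote in the proofs is Stirling's formula.

\subsection{Model and main results}

Let $G=(V,E)$ be the complete graph on $n\geq2$ vertices and let
$\theta=2S+1\in\{2,3,\dotsc\}$. The space $(\CC^\theta)^{\otimes V}$
has an orthonormal basis $\ket a$ indexed by the colourings
$a:V\to\{1,\dotsc,\theta\}$. We identify an edge $\tau\in E$ with the
transposition of its endpoints, and set $T_\tau\ket a=\ket{a\circ\tau}$.
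For $\beta>0$, the Hamiltonian and the partition function are
\[
H=-\sum_{\tau\in E}(T_\tau-1),\qquad
Z_n(\beta)=\tr(e^{-tH}),\qquad\text{where } t=\beta/n.
\]

Let $\tau_1,\tau_2,\dotsc$ be independent uniformly chosen edges, and
let $M$ be an independent Poisson variable of mean $t|E|$, so that
\begin{equation}\label{poisson}
\EE[(1+y)^M]=e^{yt|E|}\qquad(y\in\RR).
\end{equation}
Thus $\tau_1,\dotsc,\tau_M$ are distributed as the successive rings,
up to time $t$, of independent rate 1 Poisson clocks on the edges.
Write $\sigma_m=\tau_m\dotsm\tau_1$, and let $\cC$ be the set of
cycles of $\sigma_M$, regarded as subsets of $V$ and including
singletons. The exponential series gives
$e^{-tH}=\EE[T_{\tau_M}\dotsm T_{\tau_1}]$. The product inside the
expectation permutes the basis, and fixes $\ket a$ precisely when $a$
is constant on each cycle. Hence $Z_n(\beta)=\EE[\theta^{|\cC|}]$,
which is T\'oth's representation. As in~\cite{bjo}, we add a field
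$h\in\RR$ by setting
\begin{equation}\label{Z-def}
Z_n(\beta,h)=e^{-hn/\theta}\,
\EE\Big[\prod_{\gamma\in\cC}(e^{h|\gamma|}+\theta-1)\Big],
\end{equation}
so that $Z_n(\beta,0)=Z_n(\beta)$.

On the simplex $\Sigma=\{x\in[0,1]^\theta:\sum_ix_i=1\}$ define, with
$0\log0=0$,
\[
\phi_\beta(x)=\frac\beta2\Big(\sum_{i=1}^\theta x_i^2-1\Big)
-\sum_{i=1}^\theta x_i\log x_i.
\]

\begin{theorem}\label{free-thm}
For all $\beta>0$ and $h\in\RR$,
\[
z(\beta,h):=\lim_{n\to\infty}\frac1n\log Z_n(\beta,h)
=\max_{x\in\Sigma}\big(\phi_\beta(x)+h(x_1-\tfrac1\theta)\big).
\]
In particular, $\frac1n\log Z_n(\beta)\to\max_\Sigma\phi_\beta$.
\end{theorem}

Since $\phi_\beta$ is symmetric, the case $h=0$ is
\cite[Theorem~1.1]{bjo}, where the coordinates are taken in decreasing
order. The second theorem is \cite[Theorem~1.2]{bjo}. It describes the
right derivative $z^+(\beta)$ of $z(\beta,h)$ at $h=0$.

\begin{theorem}\label{crit-thm}
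Let $\bc=2$ if $\theta=2$, and
$\bc=2\frac{\theta-1}{\theta-2}\log(\theta-1)$ if $\theta\geq3$. Then
$z^+(\beta)=0$ for $\beta<\bc$ and $z^+(\beta)>0$ for $\beta>\bc$.
At the critical point, $z^+(\bc)=1-\frac2\theta$, which vanishes for
$\theta=2$ and is positive for $\theta\geq3$.
\end{theorem}

\subsection{Discussion}

The proof in~\cite{bjo} uses Young's rule, the formulas for the
dimensions and character ratios of the symmetric group, and an
asymptotic analysis of sums over the dominance order. Later treatments
of this and related models~\cite{bfu,brr,elrs} also decompose into
irreducible representations, and Schur--Weyl duality shortens the
computation. Another route to the free energy is the general
mean-field theory of Fannes, Spohn and Verbeure~\cite{fsv}, which
rests on the quantum de Finetti theorem. The argument below replaces
these tools with a count of the transpositions that cut a short piece
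off a cycle.

That count is not new. The coupling of random transpositions with a
random graph is due to Berestycki and Durrett~\cite{bd}.
Schramm~\cite[Lemmas~2.1 and~2.2]{schramm} bounded the mean number of
short cycles which are not clusters by counting splits, and
Berestycki~\cite[Section~2]{berestycki} showed in this way that the
numbers of cycles and clusters differ by $O(\sqrt n)$ on average.
Those results concern the unweighted process. What we add is the
observation that the count has bounded exponential moments, and so
controls the weighted partition function. The passage from clusters to
Potts colourings is that of Fortuin and Kasteleyn~\cite{fk}. The
maximizers of $\phi_\beta$ are known from the Potts model~\cite{ew},
and we derive what we need of them for completeness.

Our comparison, Proposition~\ref{comp-prop}, holds on any graph and
does not need $\theta$ to be an integer. Taking $w\equiv\theta$ there
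shows that, for every real $\theta>1$, the cycle-weighted interchange
process on the complete graph has the same free energy as the
random-cluster model~\cite{bgj} with $q=\theta$ and
$p=1-e^{-\beta/n}$. The thresholds for large cycles and for large
clusters are also conjectured to agree, see~\cite{akm}, but we do not
address that question.

\subsection{Outline}

Section~\ref{comp-sec} compares cycles with clusters. We deduce
Theorem~\ref{free-thm} in Section~\ref{free-sec}.
Section~\ref{pt-sec} obtains Theorem~\ref{crit-thm} from it by
calculus.

\section{Cluster approximation of the partition function}
\label{comp-sec}

In this section $G$ may be any graph with $n$ vertices and at least
one edge, and $t>0$ and $\theta>1$ may be any real numbers.

The \emph{clusters} after $m$ steps are the vertex sets of the
connected components of $(V,\{\tau_1,\dotsc,\tau_m\})$. Each is
preserved by $\tau_1,\dotsc,\tau_m$, so it is a union of cycles of
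$\sigma_m$. We call a cycle of $\sigma_m$ \emph{stray} if it is not
itself one of these clusters. Let $\cK$ be the set of clusters, and
$D$ the number of stray cycles, after $M$ steps.

\subsection{Splitting-lemma}

Recall how a step $\tau_m=uv$ acts on the cycles of
$\pi=\sigma_{m-1}$. If $u$ and $v$ lie in different cycles, these two
merge. If they lie in the same cycle, it splits in two. The piece
containing $u$ is then $\{u,\pi(u),\dotsc,\pi^{j-1}(u)\}$, where
$j\geq1$ is least such that $\pi^j(u)=v$, and likewise with $u$ and
$v$ exchanged. All other cycles are unchanged.

Fix an integer $k\geq1$ and call a cycle \emph{short} if it has at
most $k$ vertices. Let $N$ be the number of steps $m\leq M$ which are
\emph{short splits}, that is, splits in which at least one of the two
pieces is short.

\begin{lemma}[Splitting-lemma]\label{split-lem}
We have $D\leq n/k+2N$, and $\EE[r^N]\leq e^{tnkr}$ for all $r\geq1$.
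\end{lemma}

\begin{proof}
At most $n/k$ cycles are not short. We follow the number of short
stray cycles, which starts at $0$. A cycle not touched by $\tau_m$
cannot become stray at step $m$. If two cycles merge and both were
clusters, their union is a cluster. So if the union is short and
stray, one of the two was already short and stray. The number can
therefore increase only at a short split, and then by at most $2$.
This proves the first claim.

A short split at step $m$ requires $\tau_m=\{u,\sigma_{m-1}^j(u)\}$
for some $u\in V$ and $1\leq j\leq k$. Given
$\tau_1,\dotsc,\tau_{m-1}$, there are at most $nk$ such edges, so the
conditional probability of a short split is at most $nk/|E|$.
Conditioning step by step gives
$\EE[r^N\mid M]\leq(1+rnk/|E|)^M$, and the second claim follows
from~\eqref{poisson}.
\end{proof}

\subsection{Replacing cycles by clusters}

\begin{proposition}\label{comp-prop}
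Let $w:\{1,2,\dotsc\}\to[1,\theta]$, and put
$W=\prod_{\gamma\in\cC}w(|\gamma|)$ and $W'=\prod_{K\in\cK}w(|K|)$.
For every integer $k\geq1$,
\[
\big|\log\EE[W]-\log\EE[W']\big|
\leq\frac{3n}{k}\log\theta+tnk\theta^k+\log2.
\]
\end{proposition}

\begin{proof}
Cancel the factors of $W$ and $W'$ coming from sets which are both
cycles and clusters. This leaves $D$ factors of $W$, and at most $D$
of $W'$, since each remaining cluster contains a stray cycle. Hence
$W\leq\theta^DW'$ and $W'\leq\theta^DW$.

If $N\leq n/k$ then $D\leq3n/k$ by Lemma~\ref{split-lem}. If $N>n/k$
then $W\leq\theta^n\leq\theta^{kN}$. In either case
\[
W\leq\theta^{3n/k}\,W'+\theta^{kN}.
\]
Take expectations, and use Lemma~\ref{split-lem} with $r=\theta^k$.
Since $W'\geq1$,
\[
\EE[W]\leq\theta^{3n/k}\,\EE[W']+e^{tnk\theta^k}
\leq2\,\theta^{3n/k}e^{tnk\theta^k}\,\EE[W'].
\]
The same argument applies with $W$ and $W'$ exchanged.
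\end{proof}

\section{The free energy}
\label{free-sec}

We return to the complete graph, with $t=\beta/n$ and integer
$\theta\geq2$.

\begin{proof}[Proof of Theorem~\ref{free-thm}]
Let $Y_n$ be defined by~\eqref{Z-def} with $\cK$ in place of $\cC$.
The function $w(j)=e^{-j\max(h,0)}(e^{hj}+\theta-1)$ takes values in
$[1,\theta]$. As $\cC$ and $\cK$ both partition $V$, we have
$Z_n(\beta,h)/Y_n=\EE[W]/\EE[W']$ for this $w$. Apply
Proposition~\ref{comp-prop} with $tn=\beta$, divide by $n$, and let
$n\to\infty$ and then $k\to\infty$. This gives
\[
\tfrac1n\log Z_n(\beta,h)-\tfrac1n\log Y_n\to0.
\]

It remains to evaluate $Y_n$. For a colouring $a$, let $\kappa_i$ be
the number of vertices of colour $i$. The product
$\prod_{K\in\cK}(e^{h|K|}+\theta-1)$ is the sum of $e^{h\kappa_1}$
over the colourings which are constant on each cluster. A given $a$
has this property precisely when $\tau_1,\dotsc,\tau_M$ avoid the
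$b=\frac12(n^2-\sum_i\kappa_i^2)$ edges whose endpoints differ in
colour. By~\eqref{poisson}, this has probability $e^{-\beta b/n}$.
Thus $Y_n$ is the Potts partition function:
\[
Y_n=\sum_{\kappa_1+\dotsb+\kappa_\theta=n}
\frac{n!}{\kappa_1!\dotsm\kappa_\theta!}
\exp\Big(\frac{\beta}{2n}\Big(\sum_i\kappa_i^2-n^2\Big)
+h\Big(\kappa_1-\frac n\theta\Big)\Big).
\]
By Stirling's formula, $\log j!=j\log j-j+O(\log n)$ uniformly in
$0\leq j\leq n$. So the term with $\kappa=nx$ equals
\[
\exp\big(n\,[\phi_\beta(x)+h(x_1-\tfrac1\theta)]+O(\log n)\big),
\]
uniformly in $\kappa$. There are at most $(n+1)^\theta$ terms, the
points $\kappa/n$ become dense in $\Sigma$, and $\phi_\beta$ is
continuous. Hence $\frac1n\log Y_n$ converges to the stated maximum.
\end{proof}

\section{The phase-transition}
\label{pt-sec}

Let $\cM_\beta$ be the compact set of maximizers of $\phi_\beta$ on
$\Sigma$, and let $\bar x=(\frac1\theta,\dotsc,\frac1\theta)$.

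\subsection{The right derivative}

The following standard fact also appears in~\cite[Theorem~4.1]{bjo}.

\begin{lemma}\label{der-lem}
We have $z^+(\beta)=\max\{x_1:x\in\cM_\beta\}-\frac1\theta$. In
particular, $z^+(\beta)=0$ if $\cM_\beta=\{\bar x\}$, and
$z^+(\beta)>0$ otherwise.
\end{lemma}

\begin{proof}
Let $x^\star\in\cM_\beta$ have the largest first coordinate, and for
$h>0$ let $x^h$ attain the maximum in Theorem~\ref{free-thm}. Using
each as a trial point for the other's problem gives
\[
x_1^\star-\tfrac1\theta\leq\frac{z(\beta,h)-z(\beta,0)}{h}
\leq x_1^h-\tfrac1\theta
\]
and $\phi_\beta(x^h)\geq\phi_\beta(x^\star)-h$. So all limit points of
$x^h$ as $h\downarrow0$ lie in $\cM_\beta$, whence
$\limsup_{h\downarrow0}x_1^h\leq x_1^\star$. This proves the formula.
The last claim follows since $\cM_\beta$ is invariant under
permutations of the coordinates.
\end{proof}

\subsection{The critical point}

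\begin{proof}[Proof of Theorem~\ref{crit-thm}]
Let $x\in\cM_\beta$ with $x_1\geq\dotsb\geq x_\theta$. The function
$s\mapsto\frac\beta2s^2-s\log s$ is strictly concave on $[0,1/\beta]$
and strictly convex on $[1/\beta,\infty)$. If $x_2>1/\beta$, moving a
little mass from $x_2$ to $x_1$ would increase $\phi_\beta$. So
$x_2,\dotsc,x_\theta\leq1/\beta$, and by strict concavity they are
equal. Thus $x$ has the form
$x(s)=(s,\frac{1-s}{\theta-1},\dotsc,\frac{1-s}{\theta-1})$. With
$\eta(s)=-s\log s-(1-s)\log(1-s)$ we have
\begin{multline}\label{line}
\phi_\beta(x(s))=\eta(s)-\frac{\beta\theta}{2(\theta-1)}\,s(1-s)\\
+(1-s)\Big[\log(\theta-1)-\frac{\beta(\theta-2)}{2(\theta-1)}\Big].
\end{multline}

First take $\beta=\bc$. The square bracket vanishes, leaving
\[
F(s)=\eta(s)-c\,s(1-s),\qquad c=\frac{\bc\theta}{2(\theta-1)},
\]
which is symmetric about $\frac12$. Its derivative
$F'(s)=\log\frac{1-s}{s}-c(1-2s)$ vanishes at $\frac1\theta$ and at
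$\frac12$, and $F''(s)=2c-\frac1{s(1-s)}$ is strictly increasing on
$(0,\frac12]$. If $\theta\geq3$, strict convexity of $F'$ makes it
positive on $(0,\frac1\theta)$ and negative on
$(\frac1\theta,\frac12)$. If $\theta=2$, then $c=2$ and $F$ is
strictly concave. In both cases $F$ is maximal exactly at
$\frac1\theta$ and $1-\frac1\theta$. Hence $\cM_{\bc}$ consists of
$\bar x$ and the permutations of $x(1-\frac1\theta)$, and
Lemma~\ref{der-lem} gives $z^+(\bc)=1-\frac2\theta$.

For other values of $\beta$ we use the identity
\[
\phi_\beta(x)-\phi_\beta(\bar x)
=\phi_{\bc}(x)-\phi_{\bc}(\bar x)
+\frac{\beta-\bc}{2}\sum_i\big(x_i-\tfrac1\theta\big)^2 .
\]
If $\beta<\bc$ this is negative for all $x\neq\bar x$, so
$\cM_\beta=\{\bar x\}$. If $\beta>\bc$ and $\theta\geq3$ it is
positive at $x=x(1-\frac1\theta)$, so $\bar x\notin\cM_\beta$. If
$\beta>\bc$ and $\theta=2$, then~\eqref{line} has second derivative
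$2\beta-4>0$ at $s=\frac12$, so again $\bar x\notin\cM_\beta$.
Lemma~\ref{der-lem} completes the proof.
\end{proof}

\end{document}
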